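\documentclass[a4paper]{article}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\pre}[1]{\langle #1\rangle}
\newcommand{\rew}{\preccurlyeq}
\newcommand{\dle}{\trianglelefteq}
\newcommand{\sle}{\sqsubseteq}
\newcommand{\deq}{\equiv_{\mathit{de}}}
\newcommand{\seq}{\equiv_{\mathit{sde}}}
\newcommand{\gst}{\simeq_{g}}
\newcommand{\Pe}{P_{\mathrm{even}}}
\newcommand{\Po}{P_{\mathrm{odd}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Quotients for Delayed and Stuttering Delayed Simulation\\ on Parity Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
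\maketitle

\begin{abstract}
Delayed simulation equivalence and governed stuttering bisimilarity are two incomparable ways of reducing a parity game. No quotient was known for the first, and it was left open whether the two can be combined. We settle both problems. Every parity game, and every alternating parity automaton, has a canonical delayed simulation quotient with exactly one state per class. Its transitions involve choices of both players, and for automata this cannot be avoided. We then introduce stuttering delayed simulation, a preorder that contains both relations, approximates the winning regions and is decidable in polynomial time. It too has canonical quotients with one state per class. For a game with $q$ classes, $d$ priorities and out-degree $\Delta$, the quotient can be written as an ordinary parity game with $O(d^2q^\Delta)$ vertices. An exponent linear in $\Delta$ is necessary for every combination of the two relations that retains the objectives they both preserve.
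\end{abstract}

\section{Introduction}

We study how far a \emph{parity game} can be compressed by identifying vertices. In such a game two players, \emph{even} and \emph{odd}, move a token through a graph, and the least priority seen infinitely often decides the winner. The games that arise in verification are large, so it is natural to shrink them before solving them. Parity games have recently been reported to be solvable in polynomial time~\cite{OAI26}, but explicit bounds such as $O(n^{41})$ for $n$ vertices~\cite{Com26} leave this motivation intact. The same techniques serve to reduce alternating parity automata.

Cranen, Keiren and Willemse~\cite{CKW16} arranged the known equivalences on parity games in a lattice. Directly below winner equivalence it has two incomparable elements. \emph{Governed stuttering bisimilarity}~\cite{CKW12} ignores finite repetitions of a priority. \emph{Delayed simulation equivalence}, due to Fritz and Wilke~\cite{FW06}, allows a priority to be matched later.

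This leaves two problems. First, merging delayed simulation equivalent states in the usual way is unsound. Fritz and Wilke therefore retreated to two finer, \emph{biased} relations, whose quotients are not unique, and~\cite{CKW16} reports that the full relation appears to have no sensible quotient. Second, the concluding section of~\cite{CKW16} asks whether the two relations can be combined into one.

\paragraph{Contributions.}
We construct a quotient for full delayed simulation equivalence, for automata as well as games. It is equivalent to the original, has one state per class, is canonical, and can be computed in polynomial time. The idea is to let the players \emph{claim} priorities. Player even may claim an even priority if she accepts a state that is sufficiently much worse for her, and player odd may do the same with odd priorities. The simulation game itself determines which claims are allowed. We show that automata in which each state has a single owner do not in general admit such a quotient.

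We then combine the two relations into \emph{stuttering delayed simulation}. It can have exponentially fewer classes than either of them. Claims again yield a quotient with one state per class, but its transitions may be large. We prove that this is unavoidable, for our relation and for any other combination that preserves the same objectives. None of these results improves the worst-case complexity of solving parity games.

\paragraph{Related work.}
Delayed simulation was introduced for B\"uchi automata by Etessami, Wilke and Schuller~\cite{EWS05}, who proved that it permits quotienting there. It was extended to alternating B\"uchi automata in~\cite{FW05} and to parity conditions in~\cite{FW06}, from which we take the notion of an obligation. Letting one player schedule two boards, and proving transitivity by hiding a middle board, are ideas from game semantics. We follow their use in Santocanale's free $\mu$-lattices~\cite{San02}, which extend Whitman's free lattices~\cite{Whi41}, but with a different winning condition. Jumping along a simulation preorder, and saturating transitions with such jumps, are known techniques for B\"uchi automata~\cite{Cle11,CM19}. Our jumps are available to both players and emit priorities that depend on obligations.

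\paragraph{Structure of the paper.}
Sections~\ref{sec:games} and~\ref{sec:notation} introduce games and obligations, and Section~\ref{sec:lattice} gives an overview of the results. The two simulation games are studied in Section~\ref{sec:sim} and their quotients in Section~\ref{sec:quot}. Section~\ref{sec:comp} compares the relations and proves the lower bound. We conclude in Section~\ref{sec:concl}.

\section{Parity Games}\label{sec:games}

A \emph{parity game} is a finite directed graph $(V,\to)$ in which every vertex $v$ has a successor, an owner (even or odd) and a priority $\Omega(v)\in\mathbb N$. The priorities of the input are taken from $P=\{0,\dots,d-1\}$. Quotients are most easily written as equation systems.

\begin{definition}[System]
\emph{Formulas} over a finite set $V$ of \emph{states} are given by
\[
\varphi ::= v \mid \pre p\varphi \mid \bigvee\Phi \mid \bigwedge\Phi ,
\]
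where $v\in V$, $p$ is a priority and $\Phi$ is a finite non-empty set of formulas. A \emph{system} assigns to each state $v$ a formula $\delta(v)$ in which every occurrence of a state lies below a prefix $\pre p$.
\end{definition}

We read $\pre\infty\varphi$ as $\varphi$. Disjunctions and conjunctions are \emph{choices}, a formula $\pre pv$ is a \emph{move}, and occurrences of states are \emph{leaves}. The \emph{nodes} of a system are its distinct subformulas, with $v$ represented by $\delta(v)$. Its \emph{size} counts nodes and edges. A parity game is the system in which $\delta(v)$ is the disjunction, if even owns $v$, or otherwise the conjunction, of the moves $\pre{\Omega(v)}w$ with $v\to w$.

\paragraph{Plays and their winners.}
A token descends through a formula. Player even resolves disjunctions and player odd resolves conjunctions. Passing $\pre p$ emits $p$, and at a leaf $v$ play continues in $\delta(v)$. The \emph{outcome} of a play is the pair consisting of the least priority emitted and the least priority emitted infinitely often. We extend the usual \emph{reward order} with a neutral element $\infty$:
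\[
0\prec 2\prec 4\prec\dots\prec\infty\prec\dots\prec5\prec3\prec1 .
\]
Earlier elements are better for even. The symbols $\le$ and $\min$ always refer to the numerical order, in which $\infty$ is largest. A \emph{monotone objective} is a set of outcomes that is closed under replacing either component by a better one. The parity objective, which asks that the second component be even, is an example.

\paragraph{Automata.}
An \emph{alternating parity automaton} has a formula $\delta(v,\alpha)$ for every state $v$ and letter $\alpha$, built from moves by choices. A play on an infinite word uses the next letter at each state. The word is accepted if even can enforce the parity objective. Parity games are automata over one letter. In the automata of~\cite{FW06} each state has a \emph{single owner}: its formulas are all disjunctions of moves or all conjunctions of moves.

\section{Notation}\label{sec:notation}

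We write $\Pe$ for the even elements of $P$ together with $\infty$, and $\Po$ for the odd elements together with $\infty$.

A \emph{label} is a pair $(a,b)$ over $\mathbb N\cup\{\infty\}$. It records what the simulated (left) and the simulating (right) side emit in one step, with $\infty$ for nothing. Its \emph{level} is $\min(a,b)$. It is \emph{good} if $b\rew a$ and \emph{bad} otherwise. An \emph{obligation} is an element $k$ of $\mathbb N\cup\{\infty\}$, and it is updated by
\[
\gamma(a,b,k)=\begin{cases}
\infty & \text{if $(a,b)$ is good and }\min(a,b)\le k,\\
\min(a,b,k) & \text{otherwise.}
\end{cases}
\]
For finite $a$ and $b$ this is the update function of~\cite{FW06,CKW16}, with $\infty$ in place of their $\checkmark$. It is monotone in $k$. An infinite sequence of labels is \emph{successful from $k$} if the obligation, starting at $k$, equals $\infty$ infinitely often.

\begin{lemma}\label{lem:labels}
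\begin{enumerate}
\item A label $(a,b)$ of finite level $\ell$ is good iff either $\ell$ is even and $b=\ell$, or $\ell$ is odd and $a=\ell$.
\item If $c\rew b\rew a$, then $\min(a,c)\le b$.
\item If $(a,c)$ is bad of level $\ell$, then for every $b$ one of $(a,b)$ and $(b,c)$ is bad of level at most $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
An even number is better, and an odd number worse, than everything numerically larger. This gives~1. For~2, if $b$ is even then $c\le b$, if $b$ is odd then $a\le b$, and the case $b=\infty$ is trivial. For~3, suppose that $\ell=a<c$ is even; the case in which $\ell=c<a$ is odd is symmetric. If $(a,b)$ is bad we are done. Otherwise $b$ is even and $b\le a<c$, so $(b,c)$ is bad of level $b$.
\end{proof}

Success can be expressed without obligations.

\begin{lemma}\label{lem:suffix}
Let $(a_t,b_t)_{t\ge0}$ be labels, and put $A_t=\min_{s\ge t}a_s$ and $B_t=\min_{s\ge t}b_s$. The sequence is successful from $k$ iff $B_t\rew A_t$ for all $t$ and $\min(A_0,B_0)\le k$.
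\end{lemma}
\begin{proof}
By Lemma~\ref{lem:labels}(1), $(A_t,B_t)$ is good iff some label from time $t$ onwards is good and has level $\min(A_t,B_t)$.

Suppose that $(A_t,B_t)$ is bad of level $\ell$. Then from time $t$ onwards there is a bad label of level $\ell$, and no good label of level at most $\ell$. After that bad label the obligation stays at most $\ell$. If instead $\min(A_0,B_0)>k$, the obligation stays equal to $k<\infty$. In both cases the sequence is not successful.

Conversely, suppose that the sequence is not successful and that $\min(A_0,B_0)\le k$. The obligation is eventually non-increasing, so it is eventually a constant $\ell<\infty$. Let $t$ be the time of its last change, or $0$ if it never changes. From $t$ onwards no label has level below $\ell$, and none is good of level $\ell$. Some label has level $\ell$: the one at time $t$ if there was a change, and one given by $\min(A_0,B_0)\le k$ otherwise. Hence $(A_t,B_t)$ is bad.
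\end{proof}

The next lemma drives both quotient constructions.

\begin{lemma}\label{lem:stuck}
Suppose that the labels $(a_t,c_t)_{t\ge 0}$ never change an obligation $k<\infty$, whereas $(a_t,b_t)_{t\ge0}$ is successful from $k$. Then $B=\min_t b_t$ is even, $B\le k$, and $B<c_t$ for all $t$.
\end{lemma}
\begin{proof}
No label $(a_t,c_t)$ has level below $k$ or is good of level $k$. So $a_t,c_t\ge k$, with $a_t\ne k$ if $k$ is odd and $c_t\ne k$ if $k$ is even. Put $A=\min_t a_t$. By Lemma~\ref{lem:suffix}, $(A,B)$ is good of level at most $k$. Since $A$ is not an odd number that is at most $k$, Lemma~\ref{lem:labels}(1) shows that $B$ is even and $B\le k$. Finally, $B=c_t$ would give $c_t=k$ with $k$ even.
\end{proof}

\section{Extending the Lattice of Parity Game Relations}\label{sec:lattice}

States of different systems are compared in their disjoint union. As in~\cite{CKW16}, two systems are \emph{equivalent} if each state of either is equivalent to some state of the other. A system with $q$ classes is therefore not equivalent to any system with fewer than $q$ states.

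We write $\gst$ for governed stuttering bisimilarity, $\deq$ for delayed simulation equivalence, and $\sim_w$ for having the same winner. Every other relation in the lattice of~\cite{CKW16} refines $\gst$ or $\deq$. Our new equivalence $\seq$ satisfies
\[
{\gst}\subsetneq{\seq},\qquad {\deq}\subsetneq{\seq},\qquad {\seq}\subsetneq{\sim_w}
\]
(Theorem~\ref{thm:compare}). Both $\deq$ and $\seq$ have quotients with exactly $q$ states (Theorems~\ref{thm:dquot} and~\ref{thm:squot}). Written as ordinary parity games, these have $O(dq)$ and $O(d^2q^\Delta)$ vertices, respectively. Theorem~\ref{thm:lower} shows that the second exponent has to grow linearly with $\Delta$.

\section{Delayed and Stuttering Delayed Simulation}\label{sec:sim}

We define both relations by one game, in which Duplicator decides which side advances.

\begin{definition}[Simulation games]
The \emph{stuttering delayed simulation game} is played on configurations $(\varphi,\psi,k)$ consisting of a left formula, a right formula and an obligation. In each step Duplicator does one of the following.
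\begin{enumerate}
\item She selects one side whose formula is a choice. Spoiler resolves a left disjunction or a right conjunction, and Duplicator resolves the other two kinds. The step has label $(\infty,\infty)$.
\item She selects one or both sides, each of which must start with a prefix. These prefixes are removed. The label records their priorities, with $\infty$ for a side that is not selected.
\end{enumerate}
The obligation is updated by $\gamma$. Duplicator wins a play if each side is selected infinitely often and the labels are successful from the initial obligation.

The \emph{delayed simulation game} is played on automata. Here prefixes may only be removed from both sides together, and whenever both sides are states, Spoiler chooses the letter with which both continue.
\end{definition}

We write $\varphi\sle_k\psi$ if Duplicator wins the first game from $(\varphi,\psi,k)$, and $\varphi\dle_k\psi$ if she wins the second. The subscript $\infty$ is omitted. The kernels of $\sle$ and $\dle$ are $\seq$ and $\deq$.

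For states with a single owner, $\dle$ is the delayed simulation of~\cite{FW06,CKW16}. Indeed, Duplicator loses nothing by scheduling Spoiler's choices before her own, which is the order prescribed there.

\begin{example}\label{ex:paths}
Consider games consisting of a single path. The paths with priorities $0\,1^\omega$ and $0\,0\,1^\omega$ are related by $\gst$ but not by $\deq$. For $1\,0^\omega$ and $0^\omega$ it is the other way round. Neither relation identifies $0\,0\,3\,2^\omega$ and $0\,2^\omega$. They are related by $\seq$, using the labels $(0,\infty),(0,0),(3,\infty),(2,2),(2,2),\dots$ in one direction and the same labels with their components swapped in the other.
\end{example}

We use four immediate facts.
\begin{itemize}
\item Every configuration reached under a winning strategy is winning.
\item By Lemma~\ref{lem:suffix}, a strategy that wins with obligation $k$ also wins with any larger obligation.
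\item Duplicator wins from $(\varphi,\varphi,\infty)$ by the \emph{copy-cat} strategy, which copies Spoiler's choices and removes prefixes together.
\item The rules are invariant under \emph{mirroring}: swap the two sides, swap $\bigvee$ and $\bigwedge$, and add one to all finite priorities and obligations.
\end{itemize}

\begin{lemma}\label{lem:compose}
In either game, let $\sigma$ be winning from $(\varphi,\chi,k_1)$ and $\tau$ from $(\chi,\psi,k_2)$. Then they compose to a strategy $\sigma;\tau$ that is winning from $(\varphi,\psi,\min(k_1,k_2))$.
\end{lemma}
\begin{proof}
Duplicator maintains a private middle formula, initially $\chi$. She runs $\sigma$ on the left and middle formulas, and $\tau$ on the middle and right formulas. If $\sigma$ selects only the left formula, she performs that step. Failing that, if $\tau$ selects only the right formula, she performs that step. In the remaining case both strategies select the middle formula.
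\begin{itemize}
\item If it is a choice, exactly one strategy resolves it. The other treats the result as Spoiler's choice.
\item If it starts with a prefix, she removes that prefix, together with the left prefix if $\sigma$ asks for it and the right prefix if $\tau$ asks for it.
\end{itemize}
Spoiler's letters are passed to both strategies.

A winning strategy cannot select only one side forever. So the middle formula is selected infinitely often, and both private plays are infinite. Hence the left and right formulas are selected infinitely often as well. In particular, only finitely many private steps separate two steps of the actual play.

Let $A_t$, $B_t$ and $C_t$ be the least priorities emitted on the left, in the middle and on the right from joint step $t$ onwards. Inserting labels $(\infty,\infty)$ does not affect success, so Lemma~\ref{lem:suffix} gives $C_t\rew B_t\rew A_t$. With Lemma~\ref{lem:labels}(2) we also get
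\[
\min(A_0,C_0)=\min(A_0,B_0,C_0)\le\min(k_1,k_2).
\]
By Lemma~\ref{lem:suffix} the actual play is successful.
\end{proof}

\begin{theorem}\label{thm:basic}
The relations $\sle$ and $\dle$ are preorders. If $v\sle w$ and even can enforce a monotone objective from $v$, then she can enforce it from $w$. The same holds for $\dle$, on every word. For a system of size $s$, all relations $\sle_k$ and $\dle_k$ with $k\in P\cup\{\infty\}$ can be computed in time $O(d^2s^4)$.
\end{theorem}
\begin{proof}
The first claim follows from the copy-cat strategy and Lemma~\ref{lem:compose}.

For the second, even plays from $w$ by running Duplicator's strategy with the actual play on the right. She resolves left disjunctions by her strategy from $v$, and her opponent resolves right conjunctions. Both plays are infinite, and the left outcome is in the objective. Lemma~\ref{lem:suffix}, for $t=0$ and for large $t$, shows that the right outcome is at least as good in both components.

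Finally, the simulation games have $O(ds^2)$ positions and edges. The winning condition is a conjunction of three B\"uchi conditions, which a counter modulo three turns into one. B\"uchi games are solvable in quadratic time.
\end{proof}

By Lemma~\ref{lem:compose}, the truth of $\varphi\sle_k v$ or $v\sle_k\varphi$ depends only on the class $[v]$ of $v$. We therefore also use classes as arguments of $\sle_k$, and likewise of $\dle_k$.

Up to $\seq$, systems are no more general than parity games.

\begin{lemma}\label{lem:plain}
Every system can be turned into a parity game with one vertex per node, such that each node is related to its vertex by $\seq$.
\end{lemma}
\begin{proof}
Keep the graph of nodes. Give $\pre p\varphi$ priority $p$, and give a choice its natural owner and a priority larger than all others. In either direction Duplicator plays copy-cat and removes the additional prefixes on their own. Any obligation that they raise is discharged by the next label $(p,p)$.
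\end{proof}

\section{Quotienting}\label{sec:quot}

The usual quotient lets a play switch freely between members of a class. This fails for delayed simulation because an obligation is only guaranteed to be met along an \emph{uninterrupted} play. Repeated switching can postpone it forever. In our quotients a player can instead meet an obligation on the spot, by claiming its priority.

\subsection{Delayed Simulation Equivalence Quotients}

Fix an alternating parity automaton $\A$. In this subsection $C$ and $D$ range over its $\deq$-classes. For moves, $\pre ru\dle\pre sw$ means $u\dle_{\gamma(r,s,\infty)}w$.

\begin{definition}[Delayed simulation equivalence quotient]
The quotient of $\A$ has a state $\widehat C$ for each class $C$. For a move $t$ of $\A$, let
\[
\Gamma(t)=\bigwedge_{\substack{s\in P,\ D\\ t\,\dle\,\pre sD}}\quad
\bigvee_{\substack{p\in \Pe,\ C\\ C\,\dle_p\,D}}\ \pre{\min(p,s)}\,\widehat C .
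\]
The formula $\delta(\widehat C,\alpha)$ is obtained from $\delta(v_C,\alpha)$, for an arbitrary $v_C\in C$, by replacing each move $t$ with $\Gamma(t)$.
\end{definition}

Thus odd may replace a move by any move that simulates it. Then even may claim $p$ by descending to a class that is still simulated under obligation $p$. All these choices are non-empty by reflexivity.

A \emph{round} of the delayed simulation game runs from Spoiler's choice of a letter up to the removal of the prefixes. Claims allow Duplicator to control the parity of the obligations that a round raises.

\begin{lemma}\label{lem:round}
Let $u$ be a state of $\A$.
\begin{enumerate}
\item If $u\dle C$, Duplicator can play a round from $(u,\widehat C,\infty)$ that ends in some $(u',\widehat{C'},j)$ with $u'\dle_j C'$ and $j\in\Po$.
\item If $C\dle u$, she can play a round from $(\widehat C,u,\infty)$ that ends in some $(\widehat{C'},u',j)$ with $C'\dle_j u'$ and $j\in\Pe$.
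\end{enumerate}
\end{lemma}
\begin{proof}
For~1, she follows a winning strategy for $u\dle v_C$ until the formulas are $\pre ru'$ and $\Gamma(t)$, where $\pre ru'\dle t$. Spoiler chooses $s$ and $D$, and $\pre ru'\dle\pre sD$ by transitivity. Put $j=\gamma(r,s,\infty)$, so that $u'\dle_jD$. We distinguish two cases.
\begin{itemize}
\item Case $j\in\Po$. She chooses $p=\infty$ and the class $D$.
\item Case $j\notin\Po$. Then $j=r<s$ and $r$ is even. She chooses $p=r$ and the class $[u']$. The label is $(r,r)$, which leaves the obligation at $\infty$.
\end{itemize}
For~2, she likewise reaches $\Gamma(t)$ and $\pre ru'$ with $t\dle\pre ru'$. She chooses $s=r$ and $D=[u']$. Spoiler chooses $p\in\Pe$ and $C'$ with $C'\dle_pu'$. The label is $(\min(p,r),r)$. The new obligation is $p$ if $p<r$, and $\infty$ otherwise.
\end{proof}

\begin{theorem}\label{thm:dquot}
For every state $v$ of $\A$ we have $v\deq\widehat{[v]}$. In particular, the two accept the same language. The quotient is computable in polynomial time. Equivalent automata with priorities in $P$ have the same quotient, up to the names of states and logical equivalence of formulas.
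\end{theorem}
\begin{proof}
We prove $v\dle\widehat{[v]}$ using only Lemma~\ref{lem:round}(1). The converse is the mirror image and uses Lemma~\ref{lem:round}(2).

At the start of a round in configuration $(x,\widehat C,k)$, Duplicator holds a \emph{witness}. This is a state $u$ of $\A$ with $u\dle C$, together with a private play of a winning strategy $\sigma$ that has arrived at the pair $(x,u)$. Initially $u=v$ and $\sigma$ is copy-cat. She plays the round by composing, as in Lemma~\ref{lem:compose}, $\sigma$ with the strategy of Lemma~\ref{lem:round}(1).

Let $a$, $b$ and $c$ be the priorities emitted on the left, in the middle and on the right. Let $x'$, $u'$ and $\widehat{C'}$ be the new states. Then
\[
x'\dle_{k_1}u'\dle_{k_2}C',
\]
where $k_1$ is the obligation in the play of $\sigma$ and $k_2=\gamma(b,c,\infty)\in\Po$. If the actual obligation has not decreased, she keeps $u'$ and continues $\sigma$. Suppose it has decreased to $k'$. Then $(a,c)$ is bad of level $k'$, so $\min(k_1,k_2)\le k'$ by Lemma~\ref{lem:labels}(3). Hence $x'\dle_{k'}C'$. She \emph{restarts}, with witness $v_{C'}$ and a strategy $\sigma$ that is winning from $(x',v_{C'},k')$.

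Suppose she loses a play. Then the obligation decreases to some $k<\infty$ and never changes again. The restart at that moment is the last one, so the subsequent play of $\sigma$ is infinite and successful from $k$. By Lemma~\ref{lem:stuck}, in some later round $b$ is even and $b<c$. In that round $k_2=b\notin\Po$, a contradiction.

The claims about languages and running time follow from Theorem~\ref{thm:basic}.

For uniqueness, we show that the choice of $v_C$ is immaterial. Fix truth values for the moves of the quotient, and call a move $t$ of $\A$ true if $\Gamma(t)$ is true. If $t\dle t'$, every conjunct of $\Gamma(t')$ is a conjunct of $\Gamma(t)$, so the true moves are upward closed. Now let $v\dle w$, and suppose that $\delta(v,\alpha)$ is true and $\delta(w,\alpha)$ is false. Spoiler can keep the left formula true and the right formula false until both are moves. Against a winning strategy of Duplicator this produces a true move below a false one, which is impossible. So equivalent states give logically equivalent formulas. Applying this in the disjoint union of two equivalent automata proves the last claim.
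\end{proof}

The formula $\Gamma(\pre ru)$ depends only on $r$ and $[u]$. The quotient of a parity game with $q$ classes therefore has $q$ nodes for its states, and at most $dq$ further conjunctions, $dq$ further disjunctions and $dq$ moves. Lemma~\ref{lem:plain} gives the following.

\begin{corollary}
From a parity game with $q$ delayed simulation classes one can compute, in polynomial time, a parity game with at most $(3d+1)q$ vertices that contains an $\seq$-equivalent vertex for every original vertex.
\end{corollary}

The transitions of the quotient involve both players. For automata this is necessary, so no such quotient exists within the model of~\cite{FW06}.

\begin{proposition}\label{prop:owner}
There is a single-owner automaton with five classes that is not $\deq$-equivalent to any single-owner automaton with five states, even if the latter may put arbitrary priorities on its moves.
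\end{proposition}
\begin{proof}
Consider the following automaton over the letters $\alpha$ and $\beta$.
\[
\begin{array}{c|cccccc}
 & v & w & e & o & \top & \bot\\\hline
\alpha & \pre4w\vee\pre4e & \pre4v & \pre2e & \pre3\top & \pre0\top & \pre1\bot\\
\beta & \pre4w & \pre4v\wedge\pre4o & \pre2\bot & \pre3o & \pre0\top & \pre1\bot
\end{array}
\]
We have $v\deq w$. Duplicator alternates between the pairs $(v,w)$ and $(w,v)$ until Spoiler deviates to $(e,v)$ or $(w,o)$. One round later she reaches $(e,e)$, $(\bot,w)$, $(o,o)$ or $(v,\top)$. There the pending obligation is discharged and no new one arises.

Let the \emph{value} of a state on a word be the best second component of the outcome that even can guarantee. Equivalent states have equal values by Theorem~\ref{thm:basic}. On $(\alpha^\omega,\beta^\omega)$ the states $v,e,o,\top,\bot$ have values $(2,3)$, $(2,1)$, $(0,3)$, $(0,0)$ and $(1,1)$, so there are five classes. On $(\alpha\beta)^\omega$ the value of $v$ is $4$. On that word and on $(\beta\alpha)^\omega$, each of $e,o,\top,\bot$ has value $0$ or $1$.

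Suppose that an equivalent single-owner automaton has five states, and let $z$ be its state equivalent to $v$. The value $4$ on $(\alpha\beta)^\omega$ must come from a play that stays in $z$. So $z$ has a loop of priority at least $4$ for each letter. If even owns $z$, she obtains a value better than $3$ on $\beta^\omega$. If odd owns $z$, he forces a value worse than $2$ on $\alpha^\omega$. Both contradict $z\deq v$.
\end{proof}

\subsection{Stuttering Delayed Simulation Equivalence Quotients}

With stuttering, one representative per class no longer suffices, since its moves need not make progress. We let the players take turns in choosing which step is performed.

Fix a parity game $\G$. From now on $C$ and $D$ range over its $\seq$-classes. A \emph{one-step formula} $z$ is a move, or a choice between moves that share their priority. We denote this priority by $\pi(z)$. Let $N$ be a set of one-step formulas over the vertices of $\G$, with priorities in $P$. We require that it contains all nodes of $\G$ and all moves occurring in its members. If $\G$ has out-degree at most $\Delta$, one such set is the set $N_\Delta$ of all one-step formulas with at most $\Delta$ moves.

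\begin{definition}[Stuttering delayed simulation equivalence quotient]
The quotient of $\G$ over $N$ is given by
\begin{align*}
E_C&=\bigvee\{\pre p\,z[O]\mid z\in N,\ p\in\Pe,\ z\sle_pC\},\\
O_C&=\bigwedge\{\pre s\,z[E]\mid z\in N,\ s\in\Po,\ C\sle_sz\}.
\end{align*}
Here $z[O]$ and $z[E]$ result from $z$ by replacing each leaf $v$ with $O_{[v]}$ and $E_{[v]}$, respectively. The $E_C$ are the states, and the $O_C$ are shared subformulas.
\end{definition}

\begin{lemma}\label{lem:fold}
Let $x\in N$. If $x\sle_kC$ then $x\sle_kE_C$, and if $C\sle_kx$ then $O_C\sle_kx$.
\end{lemma}
\begin{proof}
The two statements are mirror images, so we prove the first. A \emph{round} now starts whenever the right formula is a state $E_D$.

\emph{Playing one round.} For $u\in N$, let $R(u)$ result from $u$ by replacing each leaf $v$ with
\[
\bigwedge\{\pre sz\mid z\in N,\ s\in\Po,\ v\sle_sz\}.
\]
The leaves of $R(u)$ are vertices of $\G$, and replacing each leaf $w$ with $E_{[w]}$ yields $u[O]$. Until a leaf is reached, Duplicator can therefore treat $u[O]$ as $R(u)$.

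She wins from $(u,R(u),\infty)$ with the following strategy $\tau_u$. She plays copy-cat until both sides have emitted $\pi(u)$ and the left side is at some $v$. She then lets Spoiler choose $\pre sz$ and removes this prefix on its own. The resulting configuration $(v,z,s)$ is winning, and she continues with a winning strategy.

\emph{The strategy.} At the start of a round in $(x,E_D,k)$ she holds a witness $u\in N$ with $u\sle D$, and a private play of a winning strategy $\sigma$ that has arrived at $(x,u)$. We maintain the following property:
\begin{equation}
\text{in the first round, and after a round in which the obligation changed, } x\sle_kD. \tag{$*$}
\end{equation}
On these occasions she first \emph{restarts}: she takes a vertex $u\in D$ and a strategy $\sigma$ that is winning from $(x,u,k)$. She then distinguishes two cases.
\begin{itemize}
\item The round is \emph{free} if $x\sle_pD$ for some $p\in\Pe$ with $p\le k$. She chooses $\pre p\,x[O]$ and removes the prefix, after which the obligation is $\infty$. She replaces the witness by $u=x$ and $\sigma$ by copy-cat.
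\item Otherwise the round is \emph{bound}. She chooses $u[O]$, which is available because $u\sle D$.
\end{itemize}
Since $x\sle u\sle D$, a round that starts with $k=\infty$ is free. In both cases she continues with $\sigma;\tau_u$.

This strategy is winning from $(x,R(u),\infty)$, so the right side reaches a leaf $w$ and the round ends. The new left and middle formulas $x'$ and $u'$ lie in $N$, and $u'\sle[w]$. Moreover $x'\sle_j[w]$, where $j$ is the obligation obtained by starting at $\infty$ and applying the labels produced by $\sigma;\tau_u$. In a free round $j$ is the actual obligation. In a bound round $j$ is never below the actual obligation, by monotonicity of $\gamma$. The first step that discharges or lowers the actual obligation therefore gives $j$ the same value, and the two agree from then on. This proves~$(*)$.

\emph{The labels are successful.} Suppose that the obligation is eventually a constant $k<\infty$. After its last change there is one final restart, with obligation $k$. All rounds from then on are bound, since a free round would discharge $k$. The middle formula advances in every round, so the play of $\sigma$ is infinite and successful from $k$.

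By Lemma~\ref{lem:stuck}, the least priority $B$ subsequently emitted in the middle is even, at most $k$, and below everything emitted on the right. Consider a round in which $B$ is emitted. In the play of $\tau_u$ this is a bad label of level $B$, and no later label in the round is good of level at most $B$. So the round ends with $x'\sle u'\sle_B[w]$. Then $x'\sle_B[w]$ and the next round is free, a contradiction.

\emph{Both sides are selected infinitely often.} The right side is selected in every round, and the left side in every free round. Suppose that the left side is eventually never selected. Then all late rounds are bound and start with a finite obligation $k$. Apart from $(\infty,\infty)$, such a round has the labels
\[
(\infty,\pi(u)),\qquad(\infty,s),\qquad(\infty,\pi(z)).
\]
Copy-cat shows that $u\sle_{\pi(u)}u$, and hence $x\sle_{\pi(u)}D$. As the round is bound, $\pi(u)$ is not an even number that is at most $k$. So the first label does not discharge the obligation. Neither does the second, because $s\in\Po$. Since the labels are successful, the third does so in some late round. But that step ends the round, so the next round is free, a contradiction.
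\end{proof}

\begin{theorem}\label{thm:squot}
For every vertex $v$ of $\G$ we have $v\seq E_{[v]}$. If $N$ is the set of nodes of $\G$, the quotient is computable in polynomial time. The quotient over $N_\Delta$ has $O(d^2q^\Delta)$ nodes, where $q$ is the number of classes. Two games with out-degree at most $\Delta$ and priorities in $P$ are $\seq$-equivalent iff their quotients over $N_\Delta$ are isomorphic.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:fold} gives $v\sle E_{[v]}$. From $(E_{[v]},v,\infty)$, Duplicator lets Spoiler choose some $\pre p\,z[O]$ with $z\sle_pv$, and removes the prefix. She follows a winning strategy from $(z,v,p)$ until the left side reaches a leaf $w$ of $z$. The actual configuration is then $(O_{[w]},x,k)$, where $x$ is a node of $\G$ and $w\sle_kx$. It is winning by Lemma~\ref{lem:fold}.

The running time follows from Theorem~\ref{thm:basic}. After leaves are replaced by classes, $N_\Delta$ has at most $3dq^\Delta$ distinct members. Each occurs in two versions, below at most $d$ prefixes, which gives the size bound.

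Replacing the leaves of $z$ by equivalent vertices gives an equivalent formula: Duplicator plays copy-cat down to the leaves and then uses a winning strategy. So the conditions $z\sle_pC$ and $C\sle_sz$ depend on the leaves of $z$ only through their classes. Equivalent games have the same classes in their disjoint union, and hence isomorphic quotients. The converse follows by transitivity.
\end{proof}

\section{A Comparison of Discriminating Power}\label{sec:comp}

We recall from~\cite{CKW12,CKW16} that an equivalence on the vertices of a parity game is a \emph{governed stuttering bisimulation} if each class $C$ satisfies the following conditions.
\begin{enumerate}
\item[a)] All vertices of $C$ have the same priority.
\item[b)] If $v\in C$ has an edge into a class $D\ne C$, then from every vertex of $C$ the owner of $v$ can force the play to stay in $C$ for a finite time and then enter $D$.
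\item[c)] If a player can force the play to stay in $C$ forever from one vertex of $C$, that player can do so from all of them.
\end{enumerate}
The relation $\gst$ is the union of all governed stuttering bisimulations.

\begin{theorem}\label{thm:compare}
Both $\gst$ and $\deq$ strictly refine $\seq$, and $\seq$ strictly refines winner equivalence.
\end{theorem}
\begin{proof}
A winning strategy in the delayed simulation game is also one in the stuttering game, so ${\deq}\subseteq{\seq}$. Theorem~\ref{thm:basic} gives ${\seq}\subseteq{\sim_w}$.

Let $C$ be a class of a governed stuttering bisimulation, with priority $p$. Call $D\ne C$ an \emph{exit} if some edge leads from $C$ into $D$. Some player $i$ can force every exit from every vertex of $C$. This is immediate from~b) if at most one player owns vertices with edges out of $C$. If both do, then an exit that even can force equals any exit that odd can force. So there is just one exit, and either player will do.

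Let $v,w\in C$, and assume that $i$ is player even; the other case is the mirror image. From $(v,w,\infty)$ Duplicator plays a finite block of steps.
\begin{itemize}
\item Case even can force staying in $C$. Duplicator first has the left choice resolved. If the chosen move stays in $C$, she has the right choice resolved within $C$ as well, and removes both prefixes. This ends the block.
\item Case even cannot force staying in $C$. By~c) and determinacy of reachability games, odd can force leaving $C$ from every vertex. Duplicator advances the left side alone, using this strategy, until a move out of $C$ has been chosen.
\end{itemize}
If the block has not ended, the left side waits at a move into an exit $D$. Duplicator advances the right side alone, using even's strategy for $D$, until a move into $D$ has been chosen there too. She then removes both prefixes.

Each block selects both sides and ends in related vertices. Its labels have level $p$ or $\infty$ and the last one is $(p,p)$, so it ends with obligation $\infty$. Hence $v\sle w$, and ${\gst}\subseteq{\seq}$ by symmetry.

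Strictness follows from Example~\ref{ex:paths} and from the paths $0^\omega$ and $2^\omega$, which have the same winner but are not related by $\seq$.
\end{proof}

It remains to explain the factor $q^\Delta$ in Theorem~\ref{thm:squot}. We show that it is not an artefact of our definition.

\begin{definition}[Combination]
A \emph{combination} is an equivalence on the vertices of all parity games that contains $\gst$ and $\deq$, and under which even can enforce the same monotone objectives from equivalent vertices.
\end{definition}

By Theorems~\ref{thm:basic} and~\ref{thm:compare}, $\seq$ is a combination, and both $\gst$ and $\deq$ satisfy the last requirement. That requirement excludes winner equivalence, for which quotienting amounts to solving the game.

\begin{theorem}\label{thm:lower}
Let $\approx$ be a combination and let $2\le\Delta\le r$. There is a parity game with out-degree at most $\Delta$, priorities at most $4r+1$ and at most $3r+1$ classes of $\approx$, such that every parity game containing an $\approx$-equivalent of each of its vertices has at least
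\[
\sqrt{\tbinom r\Delta}-O(\log r)
\]
vertices. This is $\Omega(r^{\Delta/2})$ for fixed $\Delta$, and $2^{\Omega(r)}$ for $\Delta=\lfloor r/2\rfloor$.
\end{theorem}
\begin{proof}
Let $\F$ be a non-empty family of $\Delta$-element subsets of $\{1,\dots,r\}$. The game $\G_\F$ has the following vertices, for $S\in\F$ and $1\le i\le r$.
\begin{itemize}
\item The vertices $u_S$ belong to even and form a directed cycle. In addition, $u_S\to m_S$. We fix one of them and call it $u$.
\item The vertex $m_S$ belongs to odd and has the successors $c_i$ with $i\in S$.
\item The vertex $c_i$ belongs to even and has the successors $u$ and $a_i$.
\item The vertices $a_i$ and $b_i$ have $b_i$ as their only successor. Their priorities are $2i$ and $4r+2-2i$, respectively.
\end{itemize}
All other priorities are $4r+1$.

\emph{There are few classes.} Fix $S\in\F$. Add vertices $x,y,y',z$, owned by even and of priority $4r+1$, with the edges
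\[
x\to m_S,\qquad x\to y\to y'\to u,\qquad z\to m_S .
\]
The old vertices are $\gst$-equivalent to their copies in the extended game. Take the partition whose non-singleton classes are $\{z,m_S\}$ and $\{x,y,y'\}\cup\{u_T\mid T\in\F\}$. In the first class odd can force every exit and nobody can stay forever. In the second, even can force every exit and can stay forever. So the partition is a governed stuttering bisimulation.

Moreover $y\dle m_S$, because Duplicator passes through some $(y',c_i)$ to $(u,u)$. Hence $x\deq z$, and
\[
u_S\gst u\gst x\deq z\gst m_S .
\]
All $u_S$ and $m_S$ therefore lie in one class of $\approx$, and there are only $3r$ other vertices.

\emph{There are many behaviours.} For $I\subseteq\{1,\dots,r\}$, let $W_I$ consist of the outcomes $(f,\ell)$ such that $f\rew2i$ and $\ell\rew4r+2-2i$ for some $i\in I$. This objective is monotone. A play from $u$ satisfies it iff it reaches some $a_i$ with $i\in I$. So even can enforce $W_I$ from $u$ iff $S\subseteq I$ for some $S\in\F$. The collection of such sets $I$ determines $\F$, which gives $2^{\binom r\Delta}-1$ different collections.

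The objectives $W_I$ do not distinguish priorities above $4r$. Vertices of games with at most $n$ vertices therefore yield at most $n\,2^{n^2+n}(4r+2)^n$ collections. If the vertex $u$ of every $\G_\F$ has an equivalent in such a game, then $n^2+O(n\log r)\ge\binom r\Delta-1$. The bound follows.
\end{proof}

The same games separate $\seq$ exponentially from the two relations that it combines.

\begin{corollary}
There are parity games with $O(r)$ classes of $\seq$, but $2^{\Omega(r)}$ classes of $\gst$ and of $\deq$.
\end{corollary}
\begin{proof}
Let $\F$ consist of all subsets of size $\lfloor r/2\rfloor\ge2$. Even can enforce $W_{\{i\}}$ from $c_i$, but not from any other $c_j$ or from any $m_S$. So $c_i$ is simulated by none of these. If $m_S\dle m_T$, each $c_j$ with $j\in T$ simulates some $c_i$ with $i\in S$, whence $T\subseteq S$. If $m_S\gst m_T$, condition~b) gives $S\subseteq T$. In both cases $S=T$.
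\end{proof}

\section{Conclusion}\label{sec:concl}

Delayed simulation equivalence has canonical quotients with one state per class, once both players may take part in a transition. It can also be combined with governed stuttering bisimilarity. The resulting equivalence lies above every relation of~\cite{CKW16} other than winner equivalence, is decidable in polynomial time, and again has canonical quotients. Their size is polynomial in the numbers of classes and priorities for bounded out-degree, and no combination achieves this for unbounded out-degree.

Our quotients minimise the number of states. They may have more edges than the input, and they turn a nondeterministic automaton into an alternating one. It would be useful to know how many of the claims can be dropped in practice. The bound $O(d^2s^4)$ comes from a generic algorithm for B\"uchi games, and we leave faster algorithms for both preorders open.

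\end{document}
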